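\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage{a4wide}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\title{Lifting exponential spectra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\B}{\mathcal B}
\newcommand{\K}{\mathcal K}
\newcommand{\M}{\mathcal M}
\newcommand{\Calk}{\mathcal Q}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\one}{\mathbf 1}
\newcommand{\Inv}{\operatorname{Inv}}
\newcommand{\Invzero}{\operatorname{Inv}_0}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\Ran}{\operatorname{Ran}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\ltsr}{\operatorname{ltsr}}
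\newcommand{\rtsr}{\operatorname{rtsr}}
\newcommand{\tsr}{\operatorname{tsr}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\newtheorem*{theoremC}{Theorem C}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\begin{document}

\begin{abstract}
Horv\'ath and Kania settled a question of Klaja and Ransford by finding
operators \(S,T\) on \(X\oplus X\), for a specially chosen Motakis space
\(X\), such that \(1/2\) lies in the exponential spectrum of \(ST\) but not
in that of \(TS\).  They also computed the stable ranks of \(\B(X^n)\) for
all Motakis spaces.  We give short proofs of both theorems, based on the
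Riesz theory of compact operators.  No special choice is needed: every
Banach space \(X\) with Calkin algebra \(C(S^4)\) will do.  A separate
argument shows that every unital Banach algebra is a retract of some
\(\B(E)\).  This answers the question of Klaja and Ransford without
Motakis' theorem.
\end{abstract}

\maketitle

\section{Introduction}

All spaces and algebras are complex, and compact spaces are non-empty.  For
a unital Banach algebra \(A\), let \(\Invzero(A)\) be the identity component
of the invertible group \(\Inv(A)\).  Harte \cite{Harte} defined the
exponential spectrum of \(a\in A\) by
\[
   \varepsilon_A(a)=\{\lambda\in\C:\lambda-a\notin\Invzero(A)\}.
\]
The ordinary spectra of \(ab\) and \(ba\) have the same non-zero points, and
Murphy \cite{Murphy} raised the corresponding problem for
\(\varepsilon_A\).  Klaja and Ransford found a counterexample in
\(M_2(C(S^4))\), detected by the suspended Hopf map, and asked for one in
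the algebra \(\B(E)\) of operators on a Banach space
\cite[Question~4.2]{KR}.

Horv\'ath and Kania \cite{HK} supplied one.  Their starting point is
Motakis' construction \cite{Motakis}, for each compact metrisable \(K\), of
a space \(X\) whose Calkin algebra \(\Calk(X)=\B(X)/\K(X)\) is isomorphic to
\(C(K)\).  Following them, we call a space produced by that construction a
\emph{Motakis realisation over \(K\)}.  We reprove their two main theorems.
The first is stated in \cite{HK} for one suitably chosen realisation; here
it holds for all of them.  The left and right topological stable ranks are
denoted by \(\ltsr\) and \(\rtsr\), their common value for a
\(C^*\)-algebra by \(\tsr\), and covering dimension by \(\dim\).

\begin{theoremA}
Let \(X\) be any Motakis realisation over \(S^4\) or, more generally, any
Banach space with \(\Calk(X)\cong C(S^4)\) as Banach algebras.  Put
\(E=X\oplus X\).  Then \(\ltsr\B(E)=\rtsr\B(E)=2\), and there are
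\(S,T\in\B(E)\) with
\[
   \frac12\in\varepsilon_{\B(E)}(ST)
   \quad\text{and}\quad
   \frac12\notin\varepsilon_{\B(E)}(TS).
\]
\end{theoremA}

\begin{theoremB}
If \(X\) is a Motakis realisation over a compact metrisable space \(K\),
then for all \(n\geqslant1\)
\[
   \ltsr\B(X^n)=\rtsr\B(X^n)=\tsr M_n(C(K))=
   \begin{cases}
      \left\lceil\lfloor\dim K/2\rfloor/n\right\rceil+1,&\dim K<\infty,\\
      \infty,&\dim K=\infty.
   \end{cases}
\]
Thus \(\B(X)\) has stable rank one exactly when \(\dim K\leqslant1\).
\end{theoremB}

The obstacle in Theorem~A is that, for arbitrary lifts \(S,T\) of the
Klaja--Ransford pair, \(I-2TS\) need not even be invertible.  In \cite{HK}
this is overcome by entering Motakis' construction, choosing its metric so
that the relevant functions are Lipschitz, and lifting them
multiplicatively to diagonal operators.  We start with arbitrary lifts and
multiply one of them by a compact perturbation of the identity
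(Proposition~\ref{prop:lift}).  This works on every Banach space.

The proof of Theorem~B in \cite{HK} analyses semi-Fredholm diagonal rows,
treats the left and right ranks of \(\B(X)\) in turn, and reaches \(X^n\)
through a Banach-algebra version of Rieffel's matrix inequality.  We keep
the idea of correcting by a finite-rank operator; for rank one, compare
also \cite[Theorem~4.16]{DK}.  A single Riesz decomposition
(Lemma~\ref{lem:Riesz}) now deals with both sides and all \(n\) at once.

Apart from textbook facts, these proofs quote three results, all of which
are also inputs in \cite{HK}: the statement of Motakis' theorem, the
non-triviality of the suspended Hopf map, and the value of
\(\tsr M_n(C(K))\).  They are complete by the end of
Section~\ref{sec:rank}.

Motakis' theorem is deep, and it is needed for the existence of the spaces
in Theorems~A and~B.  The question of Klaja and Ransford itself does not
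require it, as the following independent result shows.

\begin{theoremC}
For every unital Banach algebra \(A\) there are a Banach space \(E\) and
continuous unital homomorphisms \(\iota:A\to\B(E)\) and
\(\theta:\B(E)\to A\) with \(\theta\iota=\mathrm{id}_A\).  Consequently,
\(\varepsilon_{\B(E)}(\iota(a))=\varepsilon_A(a)\) for all \(a\in A\).
\end{theoremC}

This space, defined in Section~\ref{sec:retract}, is spanned by step
functions in the supremum norm.  It is not separable, and we make no claim
about the stable rank of its operator algebra.

\section{Identity components modulo the compact operators}

Recall that \(\Invzero(A)\) is open in \(A\) and is the group generated by
the exponentials.  It therefore contains the non-zero scalars.  For the same
reason, a continuous unital homomorphism \(A\to B\) maps \(\Invzero(A)\)
into \(\Invzero(B)\), and onto \(\Invzero(B)\) if it is surjective.  The
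next fact is also standard.

\begin{lemma}\label{lem:compact}
Let \(C\) be a compact operator on a Banach space \(E\).  Then \(I+sC\) is
invertible for all but countably many \(s\in\C\), and it belongs to
\(\Invzero(\B(E))\) whenever it is invertible.
\end{lemma}

\begin{proof}
The spectrum of \(C\) is countable.  So the set of \(s\) for which \(I+sC\)
is invertible has countable complement in \(\C\), and hence is
path-connected.  It contains \(0\).
\end{proof}

\begin{proposition}\label{prop:lift}
Let \(E\) be a Banach space and let \(q:\B(E)\to A\) be a continuous
homomorphism onto a unital Banach algebra, with kernel \(\K(E)\).  If
\(a,b\in A\) and \(1-ba\in\Invzero(A)\), then there are \(S,T\in\B(E)\)
with
\[
   q(S)=a,\qquad q(T)=b,\qquad I-TS\in\Invzero(\B(E)).
\]
\end{proposition}

\begin{proof}
Take any lifts \(S,T_0\) of \(a,b\), and a lift \(U\in\Invzero(\B(E))\) of
\(1-ba\).  Then \(U+T_0S=I+C\) with \(C\) compact.  By
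Lemma~\ref{lem:compact} and the openness of \(\Invzero(\B(E))\), there is
\(s\) near \(1\) such that both
\[
   V=U+(s-1)C\quad\text{and}\quad W=I+sC
\]
belong to \(\Invzero(\B(E))\).  Put \(T=W^{-1}T_0\).  Since \(q(W)=1\), we
have \(q(T)=b\).  Since \(V+T_0S=W\), we have
\(I-TS=W^{-1}V\in\Invzero(\B(E))\).
\end{proof}

\section{A rescaled Klaja--Ransford pair}

Write \(S^4=\{(z,t)\in\C^2\times\R:|z|^2+t^2=1\}\), where \(z=(z_0,z_1)\).
The suspension of the Hopf map is \(\eta:S^4\to S^3\subseteq\C^2\), given by
\[
   \eta(z,t)=\left(\frac{-2z_0\overline z_1}{|z|},\
               \frac{|z_0|^2-|z_1|^2}{|z|}+it\right).
\]
Here and below, quotients by powers of \(|z|\) extend continuously by zero
at \(z=0\).  By the theorems of Hopf and Freudenthal, \(\eta\) is not
null-homotopic; see \cite[Theorem~3.1]{KR}.

The following result is due to Klaja and Ransford \cite[Section~2]{KR}.  We
rescale their matrices so that \(\eta\) itself appears as a column, which
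saves a homotopy.

\begin{proposition}\label{prop:KR}
In \(A=M_2(C(S^4))\) there are \(a,b\) with \(1-ba\in\Invzero(A)\) and
\(1-ab\notin\Invzero(A)\).
\end{proposition}

\begin{proof}
Put
\[
   g=|z|+it=e^{i\arcsin t},\qquad
   a=\frac1{\sqrt{|z|}}\begin{pmatrix}z_0&0\\z_1&0\end{pmatrix},\qquad
   b=2\overline g\,a^*.
\]
As \(a^*a=\diag(|z|,0)\) and \(2|z|=g+\overline g\),
\[
   1-ba=\diag(-\overline g^{\,2},1)
       =\exp\diag\bigl(i(\pi-2\arcsin t),0\bigr).
\]
Suppose that \(1-ab\in\Invzero(A)\).  Then \(g(1-ab)=g-2aa^*\) is also in
\(\Invzero(A)\), so a path in \(\Inv(A)\) joins it to \(1\).  Its second
column is exactly \(\eta\).  Normalising the second columns along the path
gives a null-homotopy of \(\eta\), which is impossible.
\end{proof}

\section{The counterexample on a Motakis realisation}

We need only the following properties of Motakis' spaces.

\begin{theorem}[{Motakis \cite[Theorem~A]{Motakis}}]\label{thm:Motakis}
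For each compact metrisable \(K\), Motakis' construction yields a Banach
space \(X\) with a Schauder basis \((e_j)_{j\geqslant1}\) such that
\begin{enumerate}[label=\textup{(\roman*)}]
\item \(\Calk(X)\) and \(C(K)\) are isomorphic Banach algebras;
\item each operator on \(X\) is a compact perturbation of a bounded operator
      which is diagonal with respect to \((e_j)\).
\end{enumerate}
\end{theorem}

Whenever \(\Calk(X)\cong C(K)\), applying the quotient map entrywise gives
bounded linear surjections
\[
   q:\B(X^k,X^l)\longrightarrow M_{l,k}(C(K))\qquad(k,l\geqslant1).
\]
They respect products, and their kernels consist of the compact operators.

\begin{theorem}\label{thm:main}
If \(\Calk(X)\cong C(S^4)\) and \(E=X^2\), then there are \(S,T\in\B(E)\)
such that
\(1/2\in\varepsilon_{\B(E)}(ST)\setminus\varepsilon_{\B(E)}(TS)\).
\end{theorem}

\begin{proof}
Apply Proposition~\ref{prop:lift} to the pair \(a,b\) of
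Proposition~\ref{prop:KR}, and call the resulting lifts \(S\) and \(2T\).
Then \(I-2TS\in\Invzero(\B(E))\), whereas \(I-2ST\notin\Invzero(\B(E))\)
because \(q(I-2ST)=1-ab\).  Now multiply both operators by \(1/2\).
\end{proof}

\section{Stable rank and the Riesz decomposition}\label{sec:rank}

For a unital Banach algebra \(A\), the rank \(\ltsr A\) is the least \(m\)
such that the left-invertible columns are dense in \(M_{m,1}(A)\), or
\(\infty\) if there is no such \(m\).  Right-invertible rows define
\(\rtsr A\) in the same way.  When \(A=\B(E)\), columns are operators
\(E\to E^m\) and rows are operators \(E^m\to E\).

\begin{lemma}\label{lem:Riesz}
Let \(G:Y\to Z\) and \(H:Z\to Y\) be operators between Banach spaces with
\(HG-I\) compact, and suppose that \(G\) is not a Fredholm operator of
positive index.  Then \(G\) is a norm limit of left-invertible operators and
\(H\) is a norm limit of right-invertible operators.
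\end{lemma}

\begin{proof}
By Riesz' theorem, \(Y=Y_0\oplus N\), where both summands are closed and
\(HG\)-invariant, \(HG\) is invertible on \(Y_0\), and \(\dim N<\infty\).
Let \(P\) be the projection onto \(Y_0\) along \(N\).  As \(PHG\) is
invertible on \(Y_0\), the subspace \(Z_0=G(Y_0)\) is closed and
\(Z=Z_0\oplus M\), where \(M=\Ker PH\).  Moreover, \(G(N)\subseteq M\) and
\(H(M)\subseteq N\).  Hence
\[
   G=G_0\oplus G_1,\qquad H=H_0\oplus H_1,
\]
where \(G_0:Y_0\to Z_0\) and \(H_0:Z_0\to Y_0\) are isomorphisms,
\(G_1:N\to M\), and \(H_1:M\to N\).

If \(\dim M<\dim N\), then \(G\) is Fredholm of index
\(\dim N-\dim M>0\), which is excluded.  So there are operators
\(J:N\to M\) and \(L:M\to N\) with \(LJ=I_N\).  For all small \(s\neq0\),
\[
   L(G_1+sJ)=LG_1+sI_N\quad\text{and}\quad(H_1+sL)J=H_1J+sI_N
\]
are invertible, because \(N\) is finite-dimensional.  Thus
\(G_0\oplus(G_1+sJ)\) is left-invertible and \(H_0\oplus(H_1+sL)\) is
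right-invertible.
\end{proof}

\begin{lemma}\label{lem:index}
Let \(\Calk(X)\cong C(K)\) and let \(G:X^k\to X^l\) be Fredholm.  Then
\(k=l\).  If \(X\) is a Motakis realisation, then also \(\ind G=0\).
\end{lemma}

\begin{proof}
Since \(G\) is invertible modulo the compact operators, the value of
\(q(G)\) at any point of \(K\) is an invertible \(l\)-by-\(k\) scalar
matrix.  So \(k=l\).

For the second claim, Theorem~\ref{thm:Motakis}(ii) lets us assume that the
entries of \(G\) are diagonal.  Then \(G\) commutes with the coordinate
projections onto the finite-dimensional spaces \(V_j=(\C e_j)^k\).  As
\(\dim\Ker G<\infty\), there is \(r\) such that \(G\) is bijective on
\(V_j\) for every \(j>r\).  On the closed span \(Z\) of these \(V_j\), the
operator \(G\) is therefore injective with dense range, and this range,
\(Z\cap\Ran G\), is closed.  So \(G\) is the direct sum of an automorphism
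of \(Z\) and an operator on \(V_1\oplus\cdots\oplus V_r\), and
\(\ind G=0\).
\end{proof}

\begin{proposition}\label{prop:rank}
Let \(\Calk(X)\cong C(K)\), let \(n\geqslant1\), and put
\(m=\tsr M_n(C(K))\).  If \(m\geqslant2\), or if \(X\) is a Motakis
realisation, then \(\ltsr\B(X^n)=\rtsr\B(X^n)=m\).
\end{proposition}

\begin{proof}
The maps \(q\) preserve one-sided invertibility and send dense sets to dense
sets, so both ranks are at least \(m\).

Suppose that \(m<\infty\).  The maps \(q\) are open, so preimages of dense
sets are dense.  Hence the columns \(G:X^n\to X^{mn}\) with \(q(G)\)
left-invertible are dense, as are the rows \(H:X^{mn}\to X^n\) with \(q(H)\)
right-invertible.  By lifting a one-sided inverse, we complete any such
column or row to a pair \(G,H\) with \(HG-I\) compact.
Lemma~\ref{lem:index} shows that \(G\) is not Fredholm of positive index,
and Lemma~\ref{lem:Riesz} gives the required approximations.
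\end{proof}

Rieffel proved that \(\tsr C(K)=\lfloor\dim K/2\rfloor+1\), read as
\(\infty\) if \(\dim K=\infty\), and that
\(\tsr M_n(A)=\lceil(\tsr A-1)/n\rceil+1\) for a \(C^*\)-algebra \(A\)
\cite[Proposition~1.7 and Theorem~6.1]{Rieffel}.  The latter includes the
value \(\infty\): the first column of a left-invertible matrix is
left-invertible, so \(\tsr A\leqslant n\tsr M_n(A)\).  Thus
\begin{equation}\label{eq:Rieffel}
   \tsr M_n(C(K))=\left\lceil\lfloor\dim K/2\rfloor/n\right\rceil+1.
\end{equation}

\begin{proof}[Proof of Theorem B]
Combine Proposition~\ref{prop:rank} with \eqref{eq:Rieffel}.
\end{proof}

We also recover the examples of prescribed rank from \cite{HK}, by the same
disjoint-union device.

\begin{corollary}
For each \(r\in\{2,3,\ldots\}\cup\{\infty\}\), the conclusion of
Theorem~\ref{thm:main} holds on some Banach space \(E\) with
\(\ltsr\B(E)=\rtsr\B(E)=r\).
\end{corollary}

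\begin{proof}
Let \(K\) be the disjoint union of \(S^4\) and \([0,1]^{4(r-1)}\), the
latter being the Hilbert cube if \(r=\infty\).  Put \(E=X^2\) for a Motakis
realisation \(X\) over \(K\).  Theorem~B gives the ranks.  Since \(S^4\) is
a retract of \(K\), the pair of Proposition~\ref{prop:KR} pulls back to a
pair in \(M_2(C(K))\) with the same properties, and the proof of
Theorem~\ref{thm:main} applies.
\end{proof}

\begin{proof}[Proof of Theorem A]
Theorem~\ref{thm:main} provides \(S\) and \(T\).  By \eqref{eq:Rieffel},
\(\tsr M_2(C(S^4))=2\), so Proposition~\ref{prop:rank} gives the ranks.
\end{proof}

\section{Retracts of operator algebras}\label{sec:retract}

This section proves Theorem~C and plays no part in the proofs above.  The
map \(\theta\) is modelled on the Alspach--Benyamini character of
\(\B(C_0[0,\omega_1))\), whose kernel is the Loy--Willis ideal; see
\cite[Theorem~1.3]{KKL}.  Encoding an algebra by subspaces, and keeping
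these apart by disjoint stationary sets, are devices from the realisation of
endomorphism rings in the tradition of Corner, Brenner and Shelah; see
\cite{GT}.

Fix a unital Banach algebra \(A\) and put \(Y=A\oplus A\).  Let \(\M\)
consist of \(0\oplus A\) and the graphs \(M_r=\{(x,xr):x\in A\}\),
\(r\in A\).  These closed subspaces have zero intersection.  The operators
leaving all of them invariant are exactly the maps
\[
   L_a(x,x')=(ax,ax')\qquad(a\in A).
\]
Indeed, invariance of \(0\oplus A\), \(M_0\) and \(M_1\) forces the form
\(R\oplus R\), and invariance of \(M_r\) then gives \(R(r)=R(1)r\).

Let \(\lambda=2^{|A|}\), so that \(\lambda^{\aleph_0}=\lambda\), and let
\(\kappa\) be the regular cardinal \(\lambda^+\).  A \emph{club} is a closed
unbounded subset of \(\kappa\), and a set is \emph{stationary} if it meets
every club.  We use two standard facts
\cite[Theorems~8.7 and~8.10]{Jech}.  First, a function \(\rho\) on a
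stationary set with \(\rho(\alpha)<\alpha\) is constant on a stationary
subset (Fodor's lemma).  Second, each stationary set splits into \(\kappa\)
stationary sets.  So we may fix pairwise disjoint stationary sets
\(\Sigma_M\), \(M\in\M\), of ordinals of cofinality \(\omega\).

Let \(E\) be the closed span in \(\ell_\infty(\kappa,Y)\) of the functions
\(y\one_{[0,\gamma)}\), where \(y\in Y\) and \(\gamma<\kappa\), together
with the functions
\begin{equation}\label{eq:ladder}
   y\one_{[\gamma_0,\gamma_1)\cup[\gamma_2,\gamma_3)\cup\cdots}
   \qquad\bigl(y\in M\in\M,\ \ \gamma_0<\gamma_1<\cdots,\ \
               \sup\nolimits_n\gamma_n\in\Sigma_M\bigr).
\end{equation}
Put \(P_\gamma f=f\one_{[0,\gamma)}\).  For a limit ordinal \(\gamma>0\), we
write \(f(\gamma^-)=y\) if \(f\) is identically \(y\) on \([\beta,\gamma)\)
for some \(\beta<\gamma\).

\begin{lemma}\label{lem:space}
The space \(E\) has the following properties.
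\begin{enumerate}[label=\textup{(\roman*)}]
\item \(E=\bigcup_{\gamma<\kappa}P_\gamma E\), and
      \(|P_\gamma E|\leqslant\lambda\) for each \(\gamma<\kappa\).
\item If \(f\in E\), \(M\in\M\) and \(\alpha\in\Sigma_M\), then
      \(f(\beta)+M\) converges in \(Y/M\) as \(\beta\uparrow\alpha\).
\end{enumerate}
\end{lemma}

\begin{proof}
The map \(P_\gamma\) sends each generator to a linear combination of
generators supported in \([0,\gamma)\).  There are at most
\(\lambda^{\aleph_0}=\lambda\) of these, and their closed span also has at
most \(\lambda\) elements.  Each \(f\in E\) is the limit of a sequence of
boundedly supported functions, so has bounded support.  This proves (i).

It suffices to check (ii) for a generator \(f\).  Either \(f\) is constant
on some \([\beta,\alpha)\) with \(\beta<\alpha\), or it has the form
\eqref{eq:ladder} with \(\sup_n\gamma_n=\alpha\).  In the second case it
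takes its values in \(M\), because the stationary sets are disjoint.
\end{proof}

\begin{lemma}\label{lem:club}
For each \(T\in\B(E)\) there are a map \(R_T:Y\to Y\) and a club \(D\) of
limit ordinals such that
\begin{equation}\label{eq:club}
   f(\gamma^-)=y\quad\Longrightarrow\quad(Tf)(\gamma^-)=R_Ty
   \qquad(f\in E,\ y\in Y,\ \gamma\in D).
\end{equation}
\end{lemma}

\begin{proof}
For each \(\beta<\kappa\), all sufficiently large \(\beta'<\kappa\) satisfy
\begin{equation}\label{eq:local}
   TP_\beta=P_{\beta'}TP_\beta
   \quad\text{and}\quad
   P_\beta T=P_\beta TP_{\beta'}.
\end{equation}
The first identity follows from Lemma~\ref{lem:space}(i) and the regularity
of \(\kappa\).  If the second failed for arbitrarily large \(\beta'\), we
could recursively choose \(\kappa\) disjointly supported unit vectors with
non-zero images under \(P_\beta T\).  As \(|P_\beta E|<\kappa\), infinitely
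many would share an image \(u\neq0\).  The sum of \(n\) of them has norm one
and image \(nu\), contradicting the boundedness of \(T\).

Fix such a \(\beta'\) for each \(\beta\).  The limit ordinals \(\gamma>0\)
with \(\beta'<\gamma\) for all \(\beta<\gamma\) form a club \(D_0\), and
\(P_\gamma T=P_\gamma TP_\gamma\) for \(\gamma\in D_0\).  Hence, for each
\(y\in Y\), there is a single function \(F_y:\kappa\to Y\) which agrees with
\(T(y\one_{[0,\gamma)})\) on \([0,\gamma)\) for all \(\gamma\in D_0\).

Let \(M\in\M\) and \(n\geqslant1\).  By Lemma~\ref{lem:space}(ii), each
\(\alpha\in\Sigma_M\) admits \(\rho(\alpha)<\alpha\) such that the
\(Y/M\)-valued function \(F_y+M\) oscillates by at most \(1/n\) on
\([\rho(\alpha),\alpha)\).  By Fodor's lemma, the same bound holds on a tail
of \(\kappa\).  There are at most \(\lambda\) triples \((y,M,n)\), so one
tail \([\delta,\kappa)\) serves for all of them.  Since
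\(\bigcap\M=\{0\}\), each \(F_y\) is constant on this tail.  Let \(R_Ty\) be
its value there, and put \(D=D_0\setminus[0,\delta]\).

Let \(\gamma\in D\) and \(f(\gamma^-)=y\), and write
\(f=y\one_{[0,\gamma)}+u\).  Then \(P_\gamma u=P_\beta u\) for some
\(\beta<\gamma\), so \(P_\gamma Tu=P_\gamma TP_\beta u\) vanishes on
\([\beta',\gamma)\) by \eqref{eq:local}.  Therefore
\((Tf)(\gamma^-)=F_y(\gamma^-)=R_Ty\).
\end{proof}

\begin{proof}[Proof of Theorem C]
Finitely many clubs always have a common point \(\gamma\).  Testing
\eqref{eq:club} on the functions \(y\one_{[0,\gamma)}\) therefore shows that
\(R_T\) is uniquely determined and linear, that
\(\|R_T\|\leqslant\|T\|\), and that \(T\mapsto R_T\) is a unital
homomorphism.

Let \(y\in M\in\M\), and let \(D\) be a club associated with \(T\).  The
limit points of \(D\) form a club, so there are
\(\gamma_0<\gamma_1<\cdots\) in \(D\) with supremum \(\alpha\in\Sigma_M\).
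For the corresponding function \(f\) in \eqref{eq:ladder}, the values
\(f(\gamma_n^-)\) are alternately \(0\) and \(y\).  By \eqref{eq:club},
\(Tf\) takes both values \(0\) and \(R_Ty\) cofinally below \(\alpha\).
Lemma~\ref{lem:space}(ii) now gives \(R_Ty\in M\).

Thus \(R_T=L_{\theta(T)}\) for a unique \(\theta(T)\in A\), and \(\theta\)
is a continuous unital homomorphism.  In the other direction,
\(\iota(a)f=L_a\circ f\) sends generators to generators, so it defines a
continuous unital homomorphism \(\iota:A\to\B(E)\).  Clearly
\(R_{\iota(a)}=L_a\), that is, \(\theta\iota=\mathrm{id}_A\).  Both maps
preserve identity components, which gives the equality of exponential
spectra.
\end{proof}

With \(A,a,b\) as in Proposition~\ref{prop:KR}, the operators
\(S=\iota(a)\) and \(T=\iota(b/2)\) again satisfy
\(1/2\in\varepsilon_{\B(E)}(ST)\setminus\varepsilon_{\B(E)}(TS)\).

\section{Open problems}

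Neither construction settles \cite[Question~9.2]{HK}, which asks for a
counterexample on a classical space.  The proof of Theorem~C depends on
non-separability, and this suggests a further problem.

\begin{question}
Is every separable unital Banach algebra a retract of \(\B(E)\) for some
separable Banach space \(E\)?
\end{question}

\end{document}
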